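\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}

\let\al\mathbf
\let\tup\mathbf

\DeclareMathOperator{\cube}{cube}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Pol}{Pol}

\title[A short proof of the description of higher commutators]{A short proof of
the relational description of higher commutators in Mal'cev algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Opr\v{s}al proved that the higher commutators of a Mal'cev algebra are the forks
of certain relations $\Delta$, and that there is a largest clone with a given
Mal'cev operation, congruences, and higher commutators. We derive both theorems
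from one elementary lemma, which turns any tuple of $\Delta$ into any other, one
coordinate at a time. The lemma also shows that $\Delta$ is generated by explicit
two-valued tuples under the Mal'cev operation alone.
\end{abstract}

\maketitle

\section{Introduction}

The congruence lattice and the binary commutator \cite{fm87} are basic invariants
of an algebra up to polynomial equivalence. Bulatov \cite{bul01} refined them by
commutators of every arity, whose theory for Mal'cev algebras was worked out by
Aichinger and Mudrinski \cite{am10}. In the definition, and throughout the paper,
we write $N=\{0,\dots,n-1\}$ and $M=N\setminus\{n-1\}$.

\begin{definition}[Higher commutators]\label{def:commutator}
Let $n\geq 1$, and let $\alpha_0,\dots,\alpha_{n-1},\gamma$ be congruences of an
algebra $\al A$. Take a term operation $t$ and tuples
$\tup a_i\equiv_{\alpha_i}\tup b_i$ for $i\in N$. For $T\subseteq N$ put
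$t_T=t(\tup c_0,\dots,\tup c_{n-1})$, where $\tup c_i=\tup b_i$ if $i\in T$, and
$\tup c_i=\tup a_i$ otherwise. The congruences $\alpha_0,\dots,\alpha_{n-2}$
\emph{centralize $\alpha_{n-1}$ modulo $\gamma$} if, for every such choice,
\begin{equation}\label{eq:tc}
  t_T\equiv_\gamma t_{T\cup\{n-1\}}\text{ for all }T\subsetneq M
  \quad\text{implies}\quad t_M\equiv_\gamma t_N.
\end{equation}
The \emph{commutator} $[\alpha_0,\dots,\alpha_{n-1}]$ is the least $\gamma$ with
this property. In particular $[\alpha]=\alpha$. The commutator of the empty
family is $A^2$.
\end{definition}

One may require $\tup a_i\neq\tup b_i$ for all $i$, as is done in \cite{opr16}.
This makes no difference: if $\tup a_i=\tup b_i$, then the conclusion of
\eqref{eq:tc} is either trivial or one of the premises.

Opr\v{s}al \cite{opr16} described the commutator by a $2^n$-ary relation
$\Delta(\alpha_0,\dots,\alpha_{n-1})$, recalled in Definition~\ref{def:delta}.
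A pair $(a,b)$ is a \emph{fork} of a relation $R$ at the last coordinate if two
tuples of $R$ end with $a$ and $b$, respectively, and agree elsewhere. Let
$\psi(R)$ be the set of these pairs. We give new proofs of his three main results.
The algebras in them may be infinite.

\begin{theorem}[{\cite[Theorem 1.2]{opr16}}]\label{thm:forks}
All congruences $\alpha_0,\dots,\alpha_{n-1}$ of an algebra with a Mal'cev term
satisfy
\[
  [\alpha_0,\dots,\alpha_{n-1}]=\psi(\Delta(\alpha_0,\dots,\alpha_{n-1})).
\]
\end{theorem}

For $S=\{i_0<\dots<i_{k-1}\}\subseteq N$, we abbreviate
$[\alpha_{i_0},\dots,\alpha_{i_{k-1}}]$ to $[\alpha_S]$.

\begin{theorem}[{\cite[Theorem 1.3]{opr16}}]\label{thm:clone}
Suppose that $\al A$ has a Mal'cev term $q$ and congruences
$\alpha_0,\dots,\alpha_{n-1}$. Consider the clones $\mathcal B$ on $A$ that
contain $q$, preserve each $\alpha_i$, and are such that $[\alpha_S]$ is the same
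in $(A,\mathcal B)$ as in $\al A$ for every $S\subseteq N$. One of these clones,
denoted $\mathcal C(\alpha_0,\dots,\alpha_{n-1})$, contains all the others.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.4]{opr16}}]\label{cor:clone}
Suppose that $\al A$ has a Mal'cev term $q$. Among the clones on $A$ that contain
$q$ and have the same congruences and higher commutators as $\al A$, there is a
largest one.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:clone} from Theorem~\ref{thm:clone}]
Let $\mathcal D$ be the intersection of the clones
$\mathcal C(\alpha_0,\dots,\alpha_{n-1})$ over all finite families of
congruences. It contains every clone in question, including the clone of $\al A$.
It also preserves all congruences of $\al A$, so it has exactly these
congruences. Adding operations can only enlarge a commutator. Hence the value of
$[\alpha_N]$ for $\mathcal D$ lies between its values for $\al A$ and for
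$\mathcal C(\alpha_0,\dots,\alpha_{n-1})$, which coincide.
\end{proof}

The two theorems have separate mechanisms in \cite{opr16}. For the first, one
uses reflections of the cube to show that the forks at all $2^n$ coordinates are
equal, and then exchanges entries along forks. For the second, one recursively
constructs $(2^n-1)$-ary \emph{strong cube terms}, proves a membership criterion
for $\Delta$ by means of them, and applies this criterion in an induction on $n$.
Moorhead \cite{moo20} extended the results to congruence modular varieties, with
higher Kiss terms in the role of strong cube terms. We treat only the Mal'cev
case.

Our proof uses none of these tools. It rests on Lemma~\ref{lem:correction}, in
which two applications of $q$ repair the first coordinate where one tuple of
$\Delta$ differs from another. We repeat this correction until the tuples are
equal. Theorem~\ref{thm:forks} follows because the corrections are trivial modulo
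the forks, and Theorem~\ref{thm:clone} follows because they involve only $q$ and
the commutators.

The idea of repairing the first wrong coordinate comes from the compact
representations of Bulatov and Dalmau \cite{bd06}. In groups, our corrections are
the upper-face factorization of the cubes of Host and Kra \cite{hk05}; see
\cite[Appendix~E]{gt10} and \cite[Section~2.2]{can17}. The contribution of this
note is to carry out that factorization with a Mal'cev operation, and to observe
that it yields both theorems. No result from the literature is needed in the
proofs.

\section{Preliminaries and notation}

We write $\Clo\al A$ for the clone of term operations of $\al A$, and $\Pol R$
for the clone of all operations preserving a relation $R$. A \emph{Mal'cev
operation} satisfies $q(x,x,y)=y=q(y,x,x)$. Operations and congruences are
applied to tuples coordinatewise. An element $a$ written in place of a tuple
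stands for the constant tuple $(a,\dots,a)$.

Tuples of length $2^n$ are indexed by the set $2^N$ of subsets of $N$, which we
call \emph{vertices}. We order the vertices $T$ by the numbers
$\sum_{i\in T}2^i$. Thus every vertex is preceded by its proper subsets, and the
last vertex is $N$. For $S\subseteq N$, $\tup x\in A^{2^N}$, and $a,b\in A$, define
tuples $\tup x^S$ and $\cube_S(a,b)$ by
\[
  (\tup x^S)_T=x_{T\cap S},\qquad
  \cube_S(a,b)_T=\begin{cases}
    b&\text{if $S\subseteq T$,}\\
    a&\text{otherwise.}
  \end{cases}
\]
The tuples $\cube_S(a,b)$ are called \emph{steps}. For fixed $S$, both
$\tup x\mapsto\tup x^S$ and $(a,b)\mapsto\cube_S(a,b)$ are homomorphisms between
powers of any algebra on $A$, since they merely copy coordinates.

\begin{example}
For $n=2$ the vertices are $\emptyset,\{0\},\{1\},\{0,1\}$. The corresponding
steps are $(b,b,b,b)$, $(a,b,a,b)$, $(a,a,b,b)$, and $(a,a,a,b)$. Also,
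$(a,b,c,d)^{\{0\}}=(a,b,a,b)$.
\end{example}

We need one standard fact.

\begin{lemma}\label{lem:reflexive}
If $\al A$ has a Mal'cev term $q$, then every reflexive subuniverse of $\al A^2$
is a congruence.
\end{lemma}

\begin{proof}
Symmetry follows from $q((a,a),(a,b),(b,b))=(b,a)$, and transitivity from
$q((a,b),(b,b),(b,c))=(a,c)$.
\end{proof}

\section{Description of higher commutators}

In this section and the next, $\al A$ is an algebra with a Mal'cev term $q$ and
congruences $\alpha_0,\dots,\alpha_{n-1}$.

\begin{definition}\label{def:delta}
The relation $\Delta=\Delta(\alpha_0,\dots,\alpha_{n-1})$ is the subuniverse of
$\al A^{2^N}$ generated by the constant tuples and the steps $\cube_{\{i\}}(a,b)$
with $i\in N$ and $a\equiv_{\alpha_i}b$.
\end{definition}

The constants matter only for $n=0$, since $\cube_{\{i\}}(a,a)$ is constant. The
first lemma is read off from the generators.

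\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] If $\tup x\in\Delta$ and $S\subseteq N$, then $\tup x^S\in\Delta$.
\item[(ii)] For $n\geq1$, the congruences $\alpha_0,\dots,\alpha_{n-2}$
centralize $\alpha_{n-1}$ modulo $\gamma$ if and only if each $\tup x\in\Delta$
that is $\gamma$-congruent to $\tup x^M$ at all vertices other than $N$ is also
$\gamma$-congruent to it at $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The homomorphism $\tup x\mapsto\tup x^S$ fixes each generator or makes it
constant.

(ii) Applying terms to the generators, with the arguments grouped by $i$, gives
exactly the tuples $(t_T)_{T\subseteq N}$ of Definition~\ref{def:commutator}. For
$T\subseteq M$, the tuple $\tup x^M$ has the entry $x_T$ at both $T$ and
$T\cup\{n-1\}$. So the stated condition is \eqref{eq:tc}.
\end{proof}

Here is the key lemma.

\begin{lemma}\label{lem:correction}
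Let $\tup x,\tup y\in\Delta$ be distinct, let $S$ be the first vertex at which
they differ, and put $a=y_S$, $b=x_S$. Then $\cube_S(a,b)\in\Delta$, and the tuple
\[
  \tup y'=q(\cube_S(a,b),a,\tup y)\in\Delta
\]
agrees with $\tup x$ at $S$ and at all earlier vertices.
\end{lemma}

\begin{proof}
If $S\subseteq T$, then $\tup x^S$ and $\tup y^S$ have the entries $b$ and $a$
at~$T$. Otherwise $T\cap S$ precedes $S$, and they have equal entries at $T$.
Hence, by Lemma~\ref{lem:basic}(i),
\[
  \cube_S(a,b)=q(\tup x^S,\tup y^S,a)\in\Delta.
\]
A vertex $T$ preceding $S$ does not contain $S$, so $y'_T=q(a,a,y_T)=y_T=x_T$.
Finally, $y'_S=q(b,a,a)=x_S$.
\end{proof}

We call $\tup y'$ the \emph{correction of $\tup y$ towards $\tup x$}. At most
$2^n$ successive corrections turn $\tup y$ into $\tup x$.

The case $S=N$ of the lemma shows that $\cube_N(a,b)\in\Delta$ for every fork
$(a,b)$ with $a\neq b$; for $a=b$ this is trivial. Conversely, if
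$\cube_N(a,b)\in\Delta$, then this tuple and the constant $a$ witness a fork. Thus
\begin{equation}\label{eq:psi}
  \psi(\Delta)=\{(a,b)\mid \cube_N(a,b)\in\Delta\}.
\end{equation}
This is a reflexive subuniverse of $\al A^2$, hence a congruence by
Lemma~\ref{lem:reflexive}.

For $n=0$, both sides in Theorem~\ref{thm:forks} equal $A^2$. For $n\geq 1$, the
theorem follows from the equivalence of (1) and (3) below, which makes
$\psi(\Delta)$ the least congruence satisfying (3).

\begin{proposition}\label{prop:centralize}
For $n\geq1$ and a congruence $\gamma$ of $\al A$, the following are equivalent:
\begin{enumerate}
\item $\psi(\Delta)\subseteq\gamma$;
\item any two tuples of $\Delta$ that are $\gamma$-congruent at all vertices other
than $N$ are also $\gamma$-congruent at $N$;
\item $\alpha_0,\dots,\alpha_{n-2}$ centralize $\alpha_{n-1}$ modulo $\gamma$.
\end{enumerate}
\end{proposition}

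\begin{proof}
$(1)\to(2)$. Let $\tup x$ and $\tup z$ be two such tuples, and correct $\tup z$
towards $\tup x$ repeatedly. It suffices to show that every tuple on the way is
$\gamma$-congruent to~$\tup z$. Suppose that $\tup y\equiv_\gamma\tup z$, and that
the correction of $\tup y$ uses $\cube_S(a,b)$. If $S\neq N$, then
$a=y_S\equiv_\gamma z_S\equiv_\gamma x_S=b$. If $S=N$, then
$(a,b)\in\psi(\Delta)\subseteq\gamma$. In both cases
$\tup y'\equiv_\gamma q(a,a,\tup y)=\tup y$, as required.

$(2)\to(3)$. By Lemma~\ref{lem:basic}, condition (3) is the special case of (2)
for the pairs $\tup x,\tup x^M$.

$(3)\to(1)$. Given $(a,b)\in\psi(\Delta)$, apply Lemma~\ref{lem:basic}(ii) to
$\tup x=\cube_N(a,b)$, for which $\tup x^M$ is the constant $a$.
\end{proof}

The three conditions were already known to be equivalent. Lemma~\ref{lem:basic}
and the implication $(3)\to(1)$ follow \cite[Section~3]{opr16}. The fact that (3)
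holds for every $\gamma$ above the commutator is \cite[Lemma~6.2]{am10}, and (2)
is a two-term condition of the kind studied in \cite[Section~6]{moo18}. What
differs here is the proof of $(1)\to(2)$, which uses only forks at the last
coordinate.

\section{Steps, and clones of operations preserving commutators}

Corrections are made with steps, so we determine which steps lie in $\Delta$.

\begin{lemma}\label{lem:steps}
For every $S\subseteq N$, we have $\cube_S(a,b)\in\Delta$ if and only if
$(a,b)\in[\alpha_S]$.
\end{lemma}

\begin{proof}
Let $\Delta_S\subseteq A^{2^S}$ be the relation of Definition~\ref{def:delta} for
the subfamily $(\alpha_i)_{i\in S}$. The homomorphisms
$\tup x\mapsto(x_T)_{T\subseteq S}$ and $\tup z\mapsto(z_{T\cap S})_{T\subseteq N}$
send generators to generators, so they map $\Delta$ into $\Delta_S$ and
$\Delta_S$ into $\Delta$. They interchange $\cube_S(a,b)$ and the tuple
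$(a,\dots,a,b)\in A^{2^S}$. By \eqref{eq:psi} and Theorem~\ref{thm:forks}, the
latter lies in $\Delta_S$ exactly when $(a,b)\in[\alpha_S]$.
\end{proof}

It follows that $\Delta$ depends only on $q$ and the commutators.

\begin{proposition}\label{prop:generators}
The relation $\Delta$ is the closure under $q$ of the set
\[
  \{\cube_S(a,b)\mid S\subseteq N,\ (a,b)\in[\alpha_S]\}.
\]
\end{proposition}

\begin{proof}
Let $Q$ be this closure. By Lemma~\ref{lem:steps}, $Q\subseteq\Delta$, and $Q$
contains every step that lies in $\Delta$, in particular every constant tuple.
Given $\tup x\in\Delta$, correct a constant tuple towards $\tup x$ repeatedly.
Each correction applies $q$ to a step from $\Delta$, a constant, and the previous
tuple. So we never leave $Q$, and $\tup x\in Q$.
\end{proof}

As in \cite{opr16}, the largest clone is now the clone of polymorphisms
of~$\Delta$. We write $\Delta_{\mathcal B}$ for the relation
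$\Delta(\alpha_0,\dots,\alpha_{n-1})$ computed in $(A,\mathcal B)$.

\begin{proof}[Proof of Theorem~\ref{thm:clone}]
Put $\mathcal C=\Pol\Delta$. If $\mathcal B$ is one of the clones in the theorem,
then Proposition~\ref{prop:generators}, applied to $\al A$ and to
$(A,\mathcal B)$, gives $\Delta_{\mathcal B}=\Delta$. Hence
$\mathcal B\subseteq\mathcal C$.

It remains to see that $\mathcal C$ is itself such a clone. It contains
$\Clo\al A$, and so contains~$q$. By Lemma~\ref{lem:steps}, $\alpha_i$ is the
preimage of $\Delta$ under $(a,b)\mapsto\cube_{\{i\}}(a,b)$, so $\mathcal C$
preserves $\alpha_i$. The relations $\Delta$ and $\Delta_{\mathcal C}$ have the
same generators, the first is closed under $\mathcal C$, and the second is closed
under $\Clo\al A$. They are therefore equal. By Lemma~\ref{lem:steps} again, each
$[\alpha_S]$ is the same in $(A,\mathcal C)$ as in~$\al A$.
\end{proof}

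\end{document}
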